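\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\lyp}{\mathcal V}
\newcommand{\gen}{\mathcal L}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Reflection in phase space]{Reflection in phase space and contraction rates for Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eberle, Guillin and Zimmer on the contractivity of kinetic Langevin dynamics in a weighted Kantorovich distance, with the same hypotheses and constants. Two solutions are coupled by a single reflection of a Brownian motion in phase space, and the concave function in the distance is a truncated Gaussian integral. One linear inequality then controls the drift of the coupling distance. There is no approximation of a sticky coupling and no optimization of parameters. The argument also removes one of the three restrictions on the rate, and thereby gives the correct order in the high friction limit.
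\end{abstract}

\maketitle

\section{Introduction}

Let $u,\gamma>0$, and let $U\in C^1(\R^d)$ have a Lipschitz gradient. The kinetic Langevin diffusion $Y_t=(X_t,V_t)$ is the unique strong solution of
\begin{equation}\label{Langevin}
dX_t=V_t\,dt,\qquad dV_t=-\gamma V_t\,dt-u\nabla U(X_t)\,dt+\sqrt{2\gamma u}\,dB_t,
\end{equation}
where $B$ is a Brownian motion in $\R^d$. We write $(p_t)$ for its transition semigroup and
\[
\gen=u\gamma\,\Delta_v-\gamma\, v\cdot\nabla_v-u\,\nabla U(x)\cdot\nabla_v+v\cdot\nabla_x
\]
for its generator.

For confining potentials, exponential convergence to equilibrium can be proved by analytic methods \cite{HN,Villani} or by Harris type arguments \cite{MSH,Wu}. Eberle, Guillin and Zimmer \cite[Theorem 2.3]{EGZ} obtained it by a direct coupling. Without assuming convexity of $U$, they showed that $p_t$ contracts a weighted Kantorovich distance at an explicit rate. Their method has been extended to mean-field interactions \cite{GLM,Schuh} and to superlinear forces \cite{HL}. Under stronger assumptions on force and friction it gives dimension-free rates \cite{Schuh}; see also \cite[Appendix A]{MW}. Related estimates with a multiplicative constant follow from PDE methods \cite{FP}.

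The aim of this paper is a simpler proof of the theorem in \cite{EGZ}. Given two solutions $Y$ and $Y'$ of \eqref{Langevin}, put
\begin{equation}\label{ZQ}
Z_t=X_t-X_t',\qquad Q_t=Z_t+\gamma^{-1}(V_t-V_t').
\end{equation}
The distance to be contracted is a concave function $f$ of $r=\alpha|Z|+|Q|$, constant beyond a radius $R_1$, times a Lyapunov weight. The coupling behind \cite{EGZ} reflects the noise when $Q\neq0$ and is sticky at $Q=0$. The proof there approximates this coupling with cutoff functions, estimates the drift in three regions, constructs $f$ from iterated integrals, removes the cutoff, and finally optimizes the resulting constraints. We make three changes.

\emph{The coupling.} Synchronous coupling decreases $r$ on a whole cone around $\{Q=0\}$. The reflection may therefore fade out on the scale of $|Z|$ without causing an error term. Ordinary mirror coupling does just this when it is applied in $\R^{2d}$, with normal direction $(Q,\theta Z)$ for a fixed $\theta>0$. The resulting coefficients are locally Lipschitz until the two solutions meet, and the neighbourhood of $\{Q=0\}$ needs no separate treatment.

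\emph{The concave function.} We use the negative drift of the Lyapunov function at all distances, and not only for $r\ge R_1$. This produces a factor $1-r^2/R_1^2$, which vanishes where $f'$ is smallest. The gain is large enough that $f'$ can simply be a Gaussian.

\emph{The constants.} We bound the drift by a linear form in $|Z|$ and $|Q|$ instead of a multiple of $r$. The covariation between distance and weight is then negligible and need not be built into $f$. What remains is to check that two numerical coefficients are negative.

The Lyapunov function, the form of the distance and the values of $\alpha$, $R_1$ and $\epsilon$ below are those of \cite{EGZ}, which builds on \cite{MSH,HMS,Eberle,EGZHarris}. The computation in Appendix \ref{app:Lyapunov} and the outline of the It\^o calculation in Section \ref{sec:coupling} also come from \cite{EGZ}. Mirror coupling is due to Lindvall and Rogers \cite{LR}. In law, our coupling is a mixture of reflection and synchronous coupling as in \cite{Eberle,EGZ}, with a scale invariant weight in place of a cutoff. Zimmer \cite{Zimmer} used contractive cones for another class of degenerate diffusions, switching between the two couplings at stopping times. Apart from textbook stochastic calculus, everything we need is proved below.

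\begin{example}[High friction]
Fix $u$ and a potential as in Assumption \ref{ass}, for instance a double well with quadratic growth, and let $\gamma\to\infty$. The rate in \cite{EGZ} is of order $\gamma^{-3}$, whereas ours is of order $\gamma^{-1}$; see Remark \ref{rem:friction}. The latter is the order of the spectral gap for quadratic potentials \cite[Section 6.3]{Pavliotis}.
\end{example}

\section{Main results}

\subsection{Coupling construction}

We enlarge the noise driving $Y$ to a Brownian motion $\mathbf B=(B,\bar B)$ in $\R^d\times\R^d$. As long as $Y_t\ne Y_t'$, we set
\begin{equation}\label{mirror}
d\mathbf B_t'=(I_{2d}-2n_tn_t^T)\,d\mathbf B_t,\qquad
n_t=\frac{(Q_t,\theta Z_t)}{\ell_t},\qquad \ell_t=\sqrt{|Q_t|^2+\theta^2|Z_t|^2},
\end{equation}
and we drive $Y'$ by the first $d$ components $B'$ of $\mathbf B'$. Here $\theta=1/(2\Lambda+4)$, with $\Lambda$ defined in \eqref{Lambda}. At $Q_t=0$ only the unused noise $\bar B$ is reflected, so the coupling is synchronous. At $Z_t=0$ it is the reflection coupling in direction $Q_t$.

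\subsection{Drift condition and Lyapunov function}

Our hypotheses are those of \cite{EGZ}.

\begin{assumption}\label{ass}
The function $U$ is non-negative, $\nabla U$ is Lipschitz with constant $L>0$, and for some $A>0$ and $\lambda\in(0,1/4]$,
\begin{equation}\label{drift}
\tfrac12\,x\cdot\nabla U(x)\ \ge\ \lambda\bigl(U(x)+\tfrac14u^{-1}\gamma^2|x|^2\bigr)-A\qquad\text{for all }x\in\R^d.
\end{equation}
\end{assumption}

Dividing \eqref{drift} by $|x|^2$ and letting $|x|\to\infty$ gives $\lambda\le2Lu\gamma^{-2}$. Define
\[
\lyp(x,v)=U(x)+\tfrac14u^{-1}\gamma^2\bigl(|x+\gamma^{-1}v|^2+|\gamma^{-1}v|^2-\lambda|x|^2\bigr).
\]

\begin{lemma}\label{lem:L}
We have $\gen\lyp\le\gamma(d+A-\lambda\lyp)$ and
\[
\lyp(x,v)\ \ge\ \tfrac14(1-2\lambda)u^{-1}\gamma^2\bigl(|x+\gamma^{-1}v|^2+|\gamma^{-1}v|^2\bigr).
\]
\end{lemma}

This is verified in Appendix \ref{app:Lyapunov}.

\subsection{Choice of metric}

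Let $\alpha,\Lambda,R_1>0$ be determined by
\begin{equation}\label{Lambda}
\alpha=(1+\Lambda^{-1})Lu\gamma^{-2},\qquad
\Lambda=\frac{LR_1^2}{8}=\frac{12}{5}\,\frac{(1+2\alpha+2\alpha^2)(d+A)\,Lu\gamma^{-2}}{\lambda(1-2\lambda)}.
\end{equation}
There is exactly one solution, because substituting for $\Lambda$ makes $\alpha$ the fixed point of a positive, continuous and decreasing function on $[0,\infty)$. Since $\lambda\le2Lu\gamma^{-2}$, we have $\Lambda\ge\frac65$ and $\alpha\le\frac{11}6Lu\gamma^{-2}$.

We call $f:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, non-decreasing and concave, vanishes at $0$, is $C^2$ on $[0,R_1]$, and is constant on $[R_1,\infty)$. Derivatives at $R_1$ are taken from the left. For $y=(x,v)$ and $y'=(x',v')$, write $z=x-x'$, $w=v-v'$ and $q=z+\gamma^{-1}w$. Given $\epsilon>0$ and an admissible $f$, set
\[
r(y,y')=\alpha|z|+|q|,\qquad \rho(y,y')=f(r(y,y'))\,\bigl(1+\epsilon\lyp(y)+\epsilon\lyp(y')\bigr).
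\]
Let $\mathcal W_\rho(\mu,\nu)\in[0,\infty]$ be the infimum of $\int\rho\,d\Gamma$ over all couplings $\Gamma$ of $\mu$ and $\nu$.

We have $r\le(1+\alpha)|q|+\alpha|\gamma^{-1}w|$. The Cauchy--Schwarz inequality, Lemma \ref{lem:L} and \eqref{Lambda} therefore give
\begin{equation}\label{rV}
\begin{split}
r(y,y')^2&\le(1+2\alpha+2\alpha^2)\bigl(|q|^2+|\gamma^{-1}w|^2\bigr)\\
&\le\frac{8(1+2\alpha+2\alpha^2)u\gamma^{-2}}{1-2\lambda}\bigl(\lyp(y)+\lyp(y')\bigr)
=\frac{5\lambda R_1^2}{12(d+A)}\bigl(\lyp(y)+\lyp(y')\bigr).
\end{split}
\end{equation}

\subsection{Main contraction result}

\begin{thm}\label{thm}
Let Assumption \ref{ass} hold, define $\alpha,\Lambda,R_1$ by \eqref{Lambda}, and let
\begin{equation}\label{rate}
0<c\le c_*:=\frac{\gamma}{384}\,\Lambda^{1/2}e^{-\Lambda}\min(1,Lu\gamma^{-2}),\qquad
\epsilon=\frac{4c}{\gamma(d+A)}.
\end{equation}
Then there is an admissible function $f$ satisfying
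\begin{equation}\label{fbounds}
\tfrac12e^{-2}e^{-Lr^2/8}\ \le\ f'(r)\ \le\ e^{-Lr^2/8}\qquad\text{for }0<r\le R_1,
\end{equation}
such that for all probability measures $\mu,\nu$ on $\R^{2d}$ and all $t\ge0$,
\begin{equation}\label{contr}
\mathcal W_\rho(\mu p_t,\nu p_t)\ \le\ e^{-ct}\,\mathcal W_\rho(\mu,\nu).
\end{equation}
One can take
\begin{equation}\label{f}
f(r)=\int_0^{r\wedge R_1}\exp\bigl(-(1+2\Lambda^{-1})Ls^2/8\bigr)\,ds.
\end{equation}
\end{thm}

The proof is given in Sections \ref{sec:coupling} and \ref{sec:contr}.

\begin{remark}[Comparison with \cite{EGZ}]
Theorem 2.3 of \cite{EGZ} is the case $c=c_0$, where
\begin{equation}\label{c0}
c_0=\frac\gamma{384}\min\bigl(\lambda Lu\gamma^{-2},\ \Lambda^{1/2}e^{-\Lambda}Lu\gamma^{-2},\ \Lambda^{1/2}e^{-\Lambda}\bigr)\ \le\ c_*.
\end{equation}
It exhibits a different function $f$ with the properties \eqref{fbounds} and \eqref{contr}. Appendix \ref{app:f} shows that our argument covers that function as well. In the arXiv version of \cite{EGZ}, the rate is stated as in \eqref{c0}, while the computation in Section 5 arrives at the smaller value $\Lambda^{-1/2}e^{-\Lambda}$ for the last entry. We obtain the rate as stated.
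\end{remark}

\begin{remark}[Dependence on the friction]\label{rem:friction}
If \eqref{drift} holds for $(\gamma_0,\lambda_0)$, then it holds for every $\gamma\ge\gamma_0$ with $\lambda=\lambda_0\gamma_0^2/\gamma^2$ and the same $A$. With this choice, $\Lambda$ stays bounded as $\gamma\to\infty$. Hence $c_*$ is of order $\gamma^{-1}$, whereas $c_0$ is of order $\gamma^{-3}$.
\end{remark}

\section{Evolution of the coupling distance}\label{sec:coupling}

\subsection*{Units}
The process $(\gamma u^{-1/2}X_{t/\gamma},\,u^{-1/2}V_{t/\gamma})$ solves \eqref{Langevin} with unit friction, unit mass and potential $U(u^{1/2}\gamma^{-1}\,\cdot\,)$. This substitution replaces $L$ by $Lu\gamma^{-2}$ and $c$ by $c/\gamma$. It multiplies $r,R_1,f,\rho$ by $\gamma u^{-1/2}$, and it preserves $\lyp,A,\lambda,\alpha,\Lambda,\epsilon$. \emph{We may therefore assume from now on that $\gamma=u=1$.} Put
\[
\kappa=\alpha-L=L/\Lambda=8/R_1^2.
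\]
Then $\kappa\le\lambda$ by \eqref{Lambda}. Moreover $c\le\kappa/384$ by \eqref{rate}, because $\Lambda^{3/2}e^{-\Lambda}\le1$. In particular,
\begin{equation}\label{small}
c\le\lambda/16\qquad\text{and}\qquad\epsilon\le4c\le\kappa/96.
\end{equation}

\subsection*{Existence of the coupling}
Let $\Gamma$ be a coupling of $\mu$ and $\nu$, and let $(Y_0,Y_0')\sim\Gamma$ be independent of $\mathbf B$. By \eqref{Langevin} and \eqref{mirror}, the pair $(Y,Y')$ is to solve an SDE driven by $\mathbf B$ whose coefficients are locally Lipschitz on $\{y\ne y'\}$. This SDE has a unique strong solution up to $\tau=\sup_k\tau_k$, where
\[
\tau_k=\inf\{t\ge0:\ |Y_t-Y_t'|\le1/k\ \text{ or }\ |Y_t|+|Y_t'|\ge k\}.
\]
Set $n_t=0$ for $t\ge\tau$. The matrix $I_{2d}-2n_tn_t^T$ is orthogonal for all $t$, so $\mathbf B'$ is a Brownian motion on $[0,\infty)$ by L\'evy's characterization. The global solutions of \eqref{Langevin} driven by $B$ and $B'$ extend $Y$ and $Y'$ to all times, and their laws at time $t$ are $\mu p_t$ and $\nu p_t$. Since they are continuous, $Y_\tau=Y_\tau'$ on $\{\tau<\infty\}$. After $\tau$ their noise increments agree, and thus
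\begin{equation}\label{meet}
Y_t=Y_t'\qquad\text{for }t\ge\tau.
\end{equation}

\subsection*{The drift}
We write
\[
r_t=r(Y_t,Y_t'),\qquad G_t=1+\epsilon\lyp(Y_t)+\epsilon\lyp(Y_t'),\qquad\rho_t=f(r_t)G_t,\qquad\sigma_t=|Q_t|/\ell_t\in[0,1],
\]
and often omit the time index. An inequality between stochastic differentials means that the two sides differ by the differential of a continuous monotone process.

\begin{lemma}\label{lem:K}
Let $f$ be admissible. On each interval $[0,\tau_k]$,
\[
d(e^{ct}\rho_t)\ \le\ e^{ct}G_tK_t\,dt+dM_t,
\]
where $(M_{t\wedge\tau_k})$ is a martingale and
\begin{equation}\label{K}
K=4\sigma^2f''(r)+\bigl(\alpha|Q|-\kappa|Z|+\epsilon\sigma^2(4|Q|+2|Z|)\bigr)f'(r)+9c\,(1-r^2/R_1^2)^+f(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_t=\int_0^tn_s\cdot d\mathbf B_s$. Before $\tau$, the definition \eqref{mirror} gives
\begin{equation}\label{beta}
dB-dB'=2\ell^{-1}Q\,d\beta,\qquad d\langle\beta\rangle=dt,\qquad d\langle B,\beta\rangle=-d\langle B',\beta\rangle=\ell^{-1}Q\,dt.
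\end{equation}
Hence
\[
dZ=(Q-Z)\,dt,\qquad dQ=-\bigl(\nabla U(X)-\nabla U(X')\bigr)dt+\sqrt8\,\ell^{-1}Q\,d\beta.
\]
Both equations have a scalar integrating factor. Let $\mathcal E>0$ be the stochastic exponential given by $d\mathcal E=\sqrt8\,\ell^{-1}\mathcal E\,d\beta$ and $\mathcal E_0=1$. By the product rule,
\[
d(e^tZ)=e^tQ\,dt,\qquad d(\mathcal E^{-1}Q)=-\mathcal E^{-1}\bigl(\nabla U(X)-\nabla U(X')\bigr)dt.
\]
So $e^t|Z|$ and $\mathcal E^{-1}|Q|$ are absolutely continuous, with derivatives at most $e^t|Q|$ and $\mathcal E^{-1}L|Z|$ respectively. Multiplying back, we get $d|Z|\le(|Q|-|Z|)\,dt$ and $d|Q|\le L|Z|\,dt+\sqrt8\,\sigma\,d\beta$. Therefore
\begin{equation}\label{dr}
dr\ \le\ (\alpha|Q|-\kappa|Z|)\,dt+\sqrt8\,\sigma\,d\beta.
\end{equation}
The It\^o--Tanaka formula \cite[Chapter VI, \S1]{RY} yields $df(r)\le f'(r)\,dr+\frac12f''(r)\,d\langle r\rangle$, because the concave kink at $R_1$ contributes a non-positive multiple of a local time. Thus
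\begin{equation}\label{df}
df(r)\ \le\ \bigl(4\sigma^2f''(r)+(\alpha|Q|-\kappa|Z|)f'(r)\bigr)dt+\sqrt8\,\sigma f'(r)\,d\beta.
\end{equation}

We turn to the weight. Since $X$ and $X'$ have $C^1$ paths, $U\in C^1$ suffices for It\^o's formula, and
\[
dG=\epsilon\bigl(\gen\lyp(Y)+\gen\lyp(Y')\bigr)dt+\sqrt2\,\epsilon\bigl(\nabla_v\lyp(Y)\cdot dB+\nabla_v\lyp(Y')\cdot dB'\bigr).
\]
By Lemma \ref{lem:L}, the identity $\epsilon(d+A)=4c$, \eqref{small} and \eqref{rV},
\begin{equation}\label{dG}
\begin{split}
cG+\epsilon\bigl(\gen\lyp(Y)+\gen\lyp(Y')\bigr)
&\le9c-(\lambda-c)\,\epsilon\bigl(\lyp(Y)+\lyp(Y')\bigr)\\
&\le9c-\tfrac{15}{16}\cdot\tfrac{12}5\cdot4c\,r^2/R_1^2\ =\ 9c\,(1-r^2/R_1^2).
\end{split}
\end{equation}
Finally, $\nabla_v\lyp(x,v)=v+x/2$, so that $\nabla_v\lyp(Y)-\nabla_v\lyp(Y')=Q-Z/2$. By \eqref{beta},
\begin{equation}\label{cross}
d\langle f(r),G\rangle=4\epsilon\sigma f'(r)\,(Q-Z/2)\cdot\ell^{-1}Q\,dt\ \le\ \epsilon\sigma^2(4|Q|+2|Z|)f'(r)\,dt.
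\end{equation}
Apply the product rule to $f(r_t)\cdot e^{ct}G_t$, insert \eqref{df}--\eqref{cross}, and use $G\ge1$. This gives the claimed inequality. The stochastic integrands are bounded on $(0,t\wedge\tau_k]$, so the stopped integrals are martingales.
\end{proof}

\section{Contractivity}\label{sec:contr}

Since $K=0$ for $r>R_1$, we only have to consider $0<r\le R_1$. The inequality $2\theta|Z||Q|\le\ell^2$ shows how little is lost by not reflecting fully:
\begin{equation}\label{loss}
(1-\sigma^2)|Q|=\frac{\theta^2|Z|^2|Q|}{\ell^2}\le\frac\theta2|Z|,\qquad\text{and hence}\qquad\sigma^2r\ \ge\ |Q|-\frac\theta2|Z|.
\end{equation}
The last term of $K$ is handled by the following estimate, which explains the value of $c_*$.

\begin{lemma}\label{lem:gauss}
If $f$ is admissible and satisfies \eqref{fbounds}, then for $0<r\le R_1$,
\[
9c\,(1-r^2/R_1^2)\,f(r)\ \le\ \frac{\min(1,L)}{3\Lambda}\,r f'(r).
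\]
\end{lemma}

\begin{proof}
Let $s=Lr^2/8\in(0,\Lambda]$. By the upper bound in \eqref{fbounds},
\[
\frac{f(r)}r\le\int_0^1e^{-sa^2}da\le2\int_0^{1/2}e^{-sa^2}da\le2e^{(\Lambda-s)/4}\int_0^\infty e^{-\Lambda a^2}da=\sqrt{\pi/\Lambda}\;e^{(\Lambda-s)/4}.
\]
Since $e^{3a/4}\ge3ea/4\ge2a$ for $a\ge0$, we also have
\[
1-r^2/R_1^2=(\Lambda-s)/\Lambda\le e^{3(\Lambda-s)/4}/(2\Lambda).
\]
Multiply these two bounds and use $e^{-s}\le2e^2f'(r)$. This gives
\[
9c\,(1-r^2/R_1^2)f(r)\le9\sqrt\pi\,e^2\,c\,\Lambda^{-3/2}e^\Lambda\,rf'(r).
\]
The claim follows from \eqref{rate} and $9\sqrt\pi\,e^2<128=384/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The function \eqref{f} is admissible, and $f'(r)=e^{-(L+2\kappa)r^2/8}$ on $[0,R_1]$. It satisfies \eqref{fbounds} because $\kappa R_1^2=8$. Let $0<r\le R_1$. We have $4f''(r)=-(\alpha+\kappa)rf'(r)$ and $(\alpha+\kappa)\theta=\kappa(\Lambda+2)\theta=\kappa/2$. Hence, by \eqref{loss},
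\[
4\sigma^2f''(r)\ \le\ \bigl(-(\alpha+\kappa)|Q|+\tfrac14\kappa|Z|\bigr)f'(r).
\]
Next, $\min(1,L)\,r\le L|Q|+\alpha|Z|\le L(|Q|+2|Z|)$, so Lemma \ref{lem:gauss} gives
\[
9c\,(1-r^2/R_1^2)f(r)\ \le\ \bigl(\tfrac13\kappa|Q|+\tfrac23\kappa|Z|\bigr)f'(r).
\]
Inserting these bounds and $\epsilon\sigma^2\le\kappa/96$ into \eqref{K}, we obtain
\[
K\ \le\ \Bigl[\bigl(-1+\tfrac1{24}+\tfrac13\bigr)|Q|+\bigl(\tfrac14-1+\tfrac1{48}+\tfrac23\bigr)|Z|\Bigr]\kappa f'(r)
\ =\ -\Bigl[\tfrac58|Q|+\tfrac1{16}|Z|\Bigr]\kappa f'(r)\ \le\ 0.
\]

By Lemma \ref{lem:K}, it follows that $\mathbb E[e^{c(t\wedge\tau_k)}\rho_{t\wedge\tau_k}]\le\mathbb E[\rho_0]$ for every $k$. If $t<\tau$, then $t\wedge\tau_k=t$ for large $k$. If $t\ge\tau$, then $\rho_t=0$ by \eqref{meet}. Fatou's lemma therefore yields
\[
\mathcal W_\rho(\mu p_t,\nu p_t)\ \le\ \mathbb E[\rho_t]\ \le\ e^{-ct}\,\mathbb E[\rho_0]\ =\ e^{-ct}\int\rho\,d\Gamma.
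\]
Taking the infimum over $\Gamma$ proves \eqref{contr}.
\end{proof}

\appendix

\section{The Lyapunov function}\label{app:Lyapunov}

\begin{proof}[Proof of Lemma \ref{lem:L}]
We use the units of Section \ref{sec:coupling}. The lower bound follows from $U\ge0$ and $|x|^2\le2|x+v|^2+2|v|^2$. Furthermore, $\gen U=v\cdot\nabla U$, $\gen|x|^2=2x\cdot v$, and
\[
\gen|x+v|^2=2d-2(x+v)\cdot\nabla U,\qquad\gen|v|^2=2d-2|v|^2-2v\cdot\nabla U.
\]
Together with \eqref{drift}, this gives
\[
\gen\lyp=d-\tfrac12\bigl(x\cdot\nabla U+|v|^2+\lambda\,x\cdot v\bigr)
\le d+A-\lambda\Bigl(U+\tfrac14\bigl(|x|^2+2x\cdot v+2\lambda^{-1}|v|^2\bigr)\Bigr).
\]
The expression multiplying $-\lambda$ is at least $U+\frac14\bigl((1-\lambda)|x|^2+2x\cdot v+2|v|^2\bigr)=\lyp$.
\end{proof}

\section{The original concave function}\label{app:f}

This appendix is not needed for Theorem \ref{thm}. It shows that for $0<c\le c_0$, the theorem also holds with the function defined in \cite[(4.2)--(4.4)]{EGZ}. In our units, and with $m=\max(1,(2\alpha)^{-1})$, that function is $f(r)=\int_0^{r\wedge R_1}\varphi g$, where
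\[
\varphi(s)=e^{-(\alpha+4\epsilon m)s^2/8},\qquad\Phi(s)=\int_0^s\varphi,\qquad g(s)=1-\frac94\,c\int_0^s\frac\Phi\varphi.
\]

First, $4\epsilon m\le\kappa$. For $\alpha\ge1/2$ this follows from \eqref{small}. For $\alpha<1/2$, the bound $c\le\lambda L/384$ gives $4\epsilon m\le\lambda/(48(d+A))$, while $\kappa\ge\lambda/(12(d+A))$ by \eqref{Lambda}. Consequently $e^{-2}\le\varphi(s)e^{Ls^2/8}\le1$ on $[0,R_1]$. Using $\Phi\le\sqrt{2\pi/L}$, $Ls^2/8\le\Lambda s/R_1$ and $R_1=\sqrt{8\Lambda/L}$, we get
\[
1-g(R_1)\le\frac94\,c\,\sqrt{2\pi/L}\;e^2\int_0^{R_1}e^{\Lambda s/R_1}ds\le9\sqrt\pi\,e^2\,c\,L^{-1}\Lambda^{-1/2}e^\Lambda\le\frac13.
\]
Thus \eqref{fbounds} holds and $f\le\Phi$. On $[0,R_1]$ we have $4f''=-(\alpha+4\epsilon m)rf'-9c\Phi$, so $f$ is admissible.

Now let $0<r\le R_1$ and insert this identity into \eqref{K}. By $4|Q|+2|Z|\le4mr$, \eqref{loss} and $\alpha\theta\le\kappa/2$,
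\begin{align*}
K&\le\bigl(\alpha(|Q|-\sigma^2r)-\kappa|Z|\bigr)f'(r)+9c\,(1-r^2/R_1^2-\sigma^2)f(r)\\
&\le-\tfrac34\kappa|Z|f'(r)+(1-\sigma^2)\,9c\,(1-r^2/R_1^2)f(r).
\end{align*}
By \eqref{loss} again, and since $\alpha\le\frac{11}6L$ and $\theta\le\frac16$,
\[
\min(1,L)(1-\sigma^2)\,r\le(\alpha+L\theta/2)|Z|\le2L|Z|.
\]
Lemma \ref{lem:gauss} now gives $K\le(-\frac34+\frac23)\kappa|Z|f'(r)\le0$, and \eqref{contr} follows as in Section \ref{sec:contr}.

\end{document}
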